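# Locked Tilings of Weighted Grids via Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partition of a vertex-weighted grid into connected tiles of equal weight is *locked* if no two tiles can be merged and divided differently, although other such partitions exist. Tucker-Foltz showed that, for every odd $n \geq 53$, the $n \times n$ grid can be given weights from $\{1,2\}$ so that it has a locked tiling with six tiles. His proof balances several spirals by solving a linear program. We give a short, self-contained proof that uses one spiral and a parity argument, and covers every $n \geq 52$.

Locked tilings are states from which the ReCom redistricting chain cannot move. Emre, Jerison, and Veomett asked whether such families of examples exist with fewer than six districts. The same parity argument shows that, on weighted square grids, four districts suffice.

## 1 Introduction

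A redistricting plan divides a graph of geographic units into connected districts of equal population. The *ReCom* Markov chain [3] explores these plans by repeatedly merging two districts and dividing their union anew. Its possible moves form the *metagraph* $\mathcal M(G,t)$. The vertices of $\mathcal M(G,t)$ are the partitions of $G$ into connected parts of size $t$, and two partitions are adjacent if they differ in exactly two parts. A partition is *locked* if it is an isolated vertex of the metagraph and is not the only vertex.

Tucker-Foltz [6] conjectured that the metagraph of a large square grid with a fixed number of districts is connected. He also showed that this fails once populations are allowed to be 1 or 2. Following him, we define an $n\times n$ *weighted grid graph* by attaching one leaf to each of some of the cells of the $n \times n$ grid. When $t>1$, a leaf lies in the same part as its neighbor. We may therefore forget the leaves, call a cell *heavy* (weight 2) if it has one and *light* (weight 1) otherwise, and study partitions of the grid into connected *tiles* of weight $t$.

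The statement we reprove is Theorem 6.1 of [6], introduced there as the main result:

> *For every odd $n\geq 53$, some $n\times n$ weighted grid graph $G=(V,E)$ has an isolated vertex in $\mathcal M(G,|V|/6)$.*

We do not revisit the results of [6] on small polyominoes or infinite grids.

In the original proof, two neighboring tiles form a corridor of width 2 with two paths trailing from it, and they cannot be recombined because those paths are too heavy to share a tile. This gives twelve inequalities, which must hold together with six balance equations. They are solved for large $n$ by a linear program in 22 variables, and the full range $n\geq53$ is argued informally.

We replace the inequalities by parity. Recombining two paths that run side by side must join an initial segment of one to an initial segment of the other. If both segments have odd weight and $t$ is odd, this is impossible.

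Section 2 makes this observation precise. Section 3 applies it to four congruent tiles, as a warm-up. In Section 4 we prove the six-tile theorem. There the tiles have different numbers of cells, and we absorb the differences near the center and the boundary of the grid, where parity is not needed.

### 1.1 Related Work on Tilings with Few Tiles

The idea of winding thin tiles into spirals, so that neighbors form a corridor of width 2, is due to Tucker-Foltz [6]. Gold [5] uses such corridors to make ReCom slow. The arrangement of strips in Section 4 is the traditional "log cabin" quilt pattern.

The closest later work is by Emre, Jerison, and Veomett [4], who construct locked six-district partitions of bounded-degree triangulations. They observe that their construction and that of [6] need every district to border at least four others, and they ask whether an infinite family with fewer than six districts exists. Theorem 3.1 gives one on weighted square grids, in which each tile borders only two others.

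Outside the grid setting, Akitaya, Korman, Korten, Souvaine, and Tóth [1] found Hamiltonian planar graphs with disconnected metagraphs for any number $k\geq4$ of districts. In the positive direction, Cannon [2] proved connectivity for three simply connected districts in triangular regions of the triangular lattice when sizes may vary by one. Our proofs use none of these results.

## 2 Ladders

Write $w(S)$ for the weight of a set $S$ of cells. Two disjoint induced paths $X=x_1\cdots x_p$ and $Y=y_1\cdots y_q$ form a *ladder* if there are no two edges $x_iy_j$ and $x_{i'}y_{j'}$ with $i<i'$ and $j>j'$.

**Lemma 2.1.** *Suppose that two tiles $X,Y$ of weight $t$ form a ladder and can be recombined. Then they can be cut into nonempty initial and final segments, $X=X'X''$ and $Y=Y'Y''$, so that $X'\cup Y'$ and $X''\cup Y''$ are connected and have weight $t$. In particular,*
$$w(X')+w(Y')=t,\qquad w(X')=w(Y''),\qquad w(X'')=w(Y').$$

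*Proof.* Place $x_1,\dots,x_p,y_q,\dots,y_1$ around a circle in this order. The edges become noncrossing chords. The two new tiles are disjoint and connected, so their vertices cannot alternate around the circle. Hence they occupy complementary arcs.

A new tile contained in an old one would equal it, by weight. So each arc meets both $X$ and $Y$, and thus contains $\{x_1,y_1\}$ or $\{x_p,y_q\}$. One arc is therefore a union of two initial segments, and the other is the union of the remaining final segments. ∎

## 3 Tilings with Four Tiles

**Theorem 3.1.** *For every even $n\geq4$, some $n\times n$ weighted grid graph has a locked tiling with four tiles.*

```
1 2 2 2 2 2
1 2 3 3 3 3
1 2 3 0 0 3
1 2 2 1 0 3
1 1 1 1 0 3
0 0 0 0 0 3
```
*Figure 1: The case $n=6$. Only the four central cells are light.*

*Proof.* Divide the grid into concentric square rings. Cut each ring into four equal straight strips, each running clockwise and ending in a corner. Join each strip to the strip on the next side, clockwise, of the next larger ring. This gives four induced paths with $n^2/4$ cells each, directed outward (Figure 1).

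On its inward side, a strip passes the last cell of its own predecessor, then the parallel strip of the previous ring, and then the first cell of that strip's successor. (In the central ring only the last of these occurs.) So each path follows one other path without moving backward along it, and any two paths form a ladder.

Make the first cell of each path light and all other cells heavy. Every nonempty initial segment has odd weight, and so does a whole tile. Thus $w(X')+w(Y')=t$ is impossible, and by Lemma 2.1 there is no recombination. A second tiling is obtained by giving the first cell of each path to the path that follows it on the outside. ∎

## 4 Tilings with Six Tiles

**Theorem 4.1.** *For every $n\geq52$, there is an $n\times n$ weighted grid graph $G=(V,E)$ such that $\mathcal M(G,|V|/6)$ has an isolated vertex and at least one other vertex.*

We build a spiral with three arms. Each arm consists of two tiles, which overlap side by side for a short stretch.

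### 4.1 The Spiral

First we choose where the overlap goes. The function $f(a)=a^2+(a+16)^2-n^2$ is increasing for $a\geq 0$ and satisfies
$$f\left(\tfrac{n+1}{2}\right)=\tfrac12(545+34n-n^2)<0<(n-12)(n-52)+16=f(n-24).$$
Its values at consecutive integers up to $n-24$ differ by at most $4n-66$. So there are integers $a$ and $b=a+16$ with
$$a\geq n/2,\qquad b\leq n-8,\qquad |a^2+b^2-n^2|\leq 2n-33. \tag{1}$$

Start with a single cell $S_0$. For $i=1,2,\dots$, lay a strip $S_i$ along the whole right, top, left, or bottom side of the rectangle built so far, according as $i\equiv1,2,3,0 \pmod 4$. Choose the widths as follows.

- Use width 1 until the rectangle is an $a\times a$ square.
- Use width 2 for the next sixteen strips, which we also call $D_1,\dots,D_{16}$. This gives a $b\times b$ square.
- Use width 1 until the $n\times n$ square is complete.

The lengths of the strips are nondecreasing. Direct every strip clockwise around $S_0$, so that it has a *start* and an *end*. A wide strip has an *inner lane*, next to the older strips, and an *outer lane*. For a narrow strip, both terms mean the strip itself. The side on which $S_i$ is laid has the following description.

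> $(\ast)$ Walking along the inner lane of $S_i$, we pass the end of $S_{i-3}$, then the outer lane of $S_{i-4}$ in its own direction, and then the start of $S_{i-1}$.

Strips with negative index are omitted here. This lists every contact between strips, except that $S_0$ also touches the first cell of $S_2$.

For $j=0,1,2$, *arm $j$* is the corridor $S_j,S_{j+3},S_{j+6},\dots$. Divide it into two tiles.

- The *inner tile* takes the arm's strips in the $a\times a$ square and the inner lanes of its wide strips.
- The *outer tile* takes the outer lanes of its wide strips and its strips outside the $b\times b$ square.

To let both lanes turn the corners, we make one *correction*: in each of $D_4,\dots,D_{16}$, the first cell of the inner lane goes to the outer tile. Each of the six tiles is now an induced path, which we direct outward (Figure 2).

```
A A A A A A A A A A A A A
A C C C C C C C C C C C C
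A C 2 B B B B B B B B B C
A C 2 B 1 1 1 1 1 1 1 B C
A C 2 B 1 0 0 0 0 0 A B C
A C 2 B 1 0 2 2 2 0 A B C
A C 2 B 1 0 0 1 2 0 A B C
A C 2 B 1 1 1 1 2 0 A B C
A C 2 2 2 2 2 2 2 0 A B C
A C C C C C C C C 0 A B C
A 0 0 0 0 0 0 0 0 0 A B C
A A A A A A A A A A A B C
B B B B B B B B B B B B C
```
*Figure 2: The pattern in miniature, with $a=4$ and six wide strips instead of sixteen. The inner tiles 0, 1, 2 share their arms with the outer tiles A, B, C, respectively.*

**Lemma 4.2.** *The six tiles have the following properties.*

1. *Any two of them form a ladder.*
2. *The number of cells in each differs from $n^2/6$ by less than $n$.*
3. *The first $4n$ cells of an inner tile touch no outer tile. The last $4n$ cells of an outer tile touch no inner tile.*
4. *The last $2n$ cells of an inner tile touch no other inner tile. The first $2n$ cells of an outer tile touch no other outer tile.*

*Proof.* For the counts we use one fact. If a nondecreasing sequence of nonnegative numbers with last term $\ell$ is dealt cyclically into three piles, then each pile is within $2\ell/3$ of the average pile. Indeed, the piles can be ordered so that $p_1\leq p_2\leq p_3\leq p_1+\ell$.

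*Part 1.* The two tiles of an arm run side by side in the same direction. For different arms, note that $S_{i-4}$ and $S_{i-1}$ are consecutive strips of one arm. So by $(\ast)$, walking outward along the inner lanes of arm $j$, we pass the cells of arm $j-1 \pmod 3$ without ever moving backward along a tile. The one exceptional contact joins the first cells of two tiles, so it crosses no other contact.

*Part 2.* Before the correction, the inner tiles are obtained by dealing out one lane of each strip up to $D_{16}$, and the outer tiles by dealing out one lane of each strip from $D_1$ on. The two totals are $(a^2+b^2)/2$ and $n^2-(a^2+b^2)/2$. The correction changes each tile by at most 5 cells. By (1), each size differs from $n^2/6$ by at most
$$\frac{2n-33}{6}+\frac{2n}{3}+5<n.$$

*Part 3.* Each inner tile has at least $(a^2-2a)/3\geq(n^2/4-n)/3\geq4n$ cells in the $a\times a$ square. The cells surrounding that square are uncorrected cells of inner lanes, so they belong to inner tiles.

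Each outer tile has at least $(n^2-b^2-2n)/3\geq(14n-64)/3\geq4n+2$ cells outside the $b\times b$ square. By $(\ast)$, only the second of these cells touches an inner tile, namely the last cell of the inner tile in its own arm.

*Part 4.* Apart from the exception at the center, a contact between different arms joins an uncorrected cell $v$ in the inner lane of some $S_i$ to a cell $u$ in the outer lane of $S_{i-4}$ or at the start of $S_{i-1}$. If $S_i$ is $D_5$ or later, then $u$ is in an outer tile. If $S_i$ is $D_{16}$ or earlier, then $v$ is in an inner tile.

Hence no two inner tiles touch at a cell of $D_5,\dots,D_{16}$, and no two outer tiles touch at a cell of $D_1,\dots,D_{12}$. Each of these two ranges contains four lanes of every tile, and so at least $4a\geq2n$ of its cells. ∎

### 4.2 The Weights

*Proof of Theorem 4.1.* Let $m$ be the number of cells in the smallest tile, and put $t=2m-1$. By Lemma 4.2(2), each tile has $m+d$ cells for some $0\leq d<2n$ depending on the tile. Make exactly $2d+1$ of its cells light:

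- in an inner tile, the first $2d+1$ cells;
- in an outer tile, the first cell and the last $2d$ cells.

All other cells are heavy. Every tile then has weight $2(m+d)-(2d+1)=t$. Since $m>n^2/6-n>6n$, the last $2n$ cells of an inner tile weigh $4n$, and the first $2n$ cells of an outer tile weigh $4n-1$.

Suppose that two tiles $X,Y$ can be recombined, and cut them as in Lemma 2.1. Since $w(X')+w(Y')=t$ is odd, we may assume that $w(X')$ is even.

*Case 1: $X$ is an inner tile.* Then $X'$ cannot contain all $2d+1$ light cells of $X$, so it consists of fewer than $4n$ cells, all light. It touches $Y'$, so $Y$ is an inner tile by Lemma 4.2(3). Now $w(Y'')=w(X')<4n$, so $Y''$ lies within the last $2n$ cells of $Y$. By Lemma 4.2(4), $X''\cup Y''$ is disconnected, a contradiction.

*Case 2: $X$ is an outer tile.* Then $X'$ must contain a second light cell, so $X''$ consists of fewer than $4n$ cells, all light. It touches $Y''$, so $Y$ is an outer tile by Lemma 4.2(3). Now $w(Y')=w(X'')<4n$, so $Y'$ lies within the first $2n$ cells of $Y$. By Lemma 4.2(4), $X'\cup Y'$ is disconnected, a contradiction.

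Thus the tiling is an isolated vertex of $\mathcal M(G,t)$, where $|V|=6t$.

Finally, for $j=0,1,2$, the first cell of $S_j$ is the first cell of an inner tile. It is light, and it touches $S_{j+4}$, which lies in the inner tile of the next arm. Passing all three of these cells to the next arm gives a second tiling. ∎

For example, $n=53$ gives $a=29$ and $b=45$. The inner tiles have 488, 459, and 473 cells, the outer tiles have 473, 481, and 435 cells, and $t=869$.

## 5 Open Problems

1. Do all sufficiently large square grids have weightings from $\{1,2\}$ with a locked tiling by three tiles? The argument of Section 3 would apply to three paths of equal length that pairwise form ladders, but the three arms of our spiral have unequal lengths.
2. Can a tiling with boundedly many tiles remain locked when tile weights may deviate from $t$ by one? Our tilings do not, since a central light cell can then move to a neighboring tile.
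3. Is the metagraph of a large unweighted square grid connected for each fixed number of districts, as conjectured in [6]? Our argument depends on long runs of heavy cells and does not address this case.
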